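\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Px}{\mathrm{Px}}
\newcommand{\hPi}{\widehat{\Pi}}

\title{The undecidability of Puiseux series over $\F_q((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

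\begin{abstract}
We prove that the field of Puiseux series over $\F_q((t))$ interprets arithmetic, in the language of rings and without parameters. It follows that the Puiseux series field over a local field is decidable precisely when the characteristic is zero. The proof studies approximate solutions of $y_0^p-y_0+ty_1^p=h$. These converge to an infinite polar part, which lies outside the field but is accessible to first-order formulas, and which can store a list of coefficients of any finite length. From such lists we define all finite sets of natural numbers.

The same formulas show that the Ax--Kochen--Ershov principle fails for Puiseux series in characteristic $p$, even over separably closed fields. They also give decidable $p$-adically valued fields whose cyclotomic and Kummer towers are undecidable.
\end{abstract}

\section{Introduction}

Our subject is the first-order theory of the field
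\[
k^{\Px}:=\bigcup_{n\geq1}k((s^{1/n}))
\]
of Puiseux series over a field $k$. Theories and interpretations refer to the language of rings, and `definable' allows parameters unless we write `$\emptyset$-definable'. Throughout, $p$ is a prime and $q$ is a power of $p$.

Section \ref{sec:main} is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $p$ which carries a henselian valuation with value group $\Z$, for example $\F_q((t))$. Then $(\N,+,\cdot)$ is interpretable in $k^{\Px}$ without parameters.
\end{theorem}

In characteristic zero, passing to Puiseux series costs nothing. This is a case of the Ax--Kochen--Ershov principle.

\begin{fact}[\cite{AxKochen,Ershov65}]\label{fact:AKE}
Let $k$ and $l$ be fields of characteristic $0$.
\begin{enumerate}
\item If $k\equiv l$, then $k^{\Px}\equiv l^{\Px}$.
\item If $k$ is decidable, then so is $k^{\Px}$.
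\end{enumerate}
\end{fact}

Together, these two results settle the decision problem over every local field.

\begin{corollary}
Let $k$ be a local field. Then $k^{\Px}$ is decidable if and only if $k$ has characteristic $0$.
\end{corollary}
\begin{proof}
The fields $\mathbb{R}$ and $\mathbb{C}$ are decidable by Tarski's theorem. A finite extension of $\Q_p$ is generated by an algebraic number, so it is decidable because $\Q_p$ is. Fact \ref{fact:AKE} applies to these fields, and Theorem \ref{thm:main} applies to the remaining local fields $\F_q((t))$.
\end{proof}

Much work has gone into extending Fact \ref{fact:AKE} to residue characteristic $p$. One positive result allows a divisible value group, but concerns Hahn series over a perfect field.

\begin{fact}[\cite{Kuhlmann16}]
If $k$ is perfect, the theory of the Hahn series field $k((\Q))$ is determined by that of $k$, and is decidable if $k$ is.
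\end{fact}

Another allows any residue field, but requires a discrete valuation. By a \emph{Cohen field} over $k$ we mean a complete discretely valued field of characteristic $0$ with uniformiser $p$ and residue field $k$.

\begin{fact}[\cite{AJ}]\label{fact:Cohen}
For any field $k$ of characteristic $p$, the theory of a Cohen field over $k$ is determined by that of $k$, and is decidable if $k$ is.
\end{fact}

Puiseux series in characteristic $p$ lie outside both results, since $y^p-y=s^{-1}$ has arbitrarily good polar approximations to a root but no root in $k^{\Px}$ (Abhyankar, \cite{Abhyankar}). The same difficulty occurs in the cyclotomic and Kummer towers over a Cohen field. For perfectoid fields, whose residue fields are perfect, there are transfer principles due to Kartas \cite{Kartas} and to Jahnke and Kartas \cite{JK}. In Section \ref{sec:ext} we show that, for arbitrary $k$, neither half of Fact \ref{fact:AKE} survives.

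\begin{theorem}\label{thm:transfer}
For every prime $p$ the following hold.
\begin{enumerate}
\item If $k^*$ is an $\aleph_1$-saturated elementary extension of $k=\F_q((t))$, then $k^{\Px}\not\equiv(k^*)^{\Px}$.
\item There are decidable fields $k$ of characteristic $p$ such that $k^{\Px}$ is undecidable. One may take $k$ to be algebraic over $\F_p(t)$, or to be separably closed.
\item There is a decidable Cohen field $F$ such that $F(\mu_{p^\infty})$ and $F(p^{1/p^\infty})$ are undecidable, although every finite layer of each tower is decidable.
\end{enumerate}
\end{theorem}

Failures of transfer are known for other valued fields. Dittmann \cite{Dittmann} constructs a discretely valued field which is existentially undecidable although its residue field is existentially decidable. Anscombe, Dittmann and Jahnke \cite{ADJ} identify the extra structure that finite ramification puts on the residue field. Kartas \cite{Kartas} observes that most maximal immediate extensions of $\Q_p(p^{1/p^\infty})$ are undecidable. In those examples the information is put in by a choice of extension. Here no such choice is made: the field is a fixed construction applied to $k$. We know of no earlier undecidability result for Puiseux series over a local field or over a decidable field.

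The imperfection of $k$ is essential to our argument. It says nothing about perfect coefficient fields, about Hahn series, or about the decidability of $\F_q((t))$ itself.

\section{The interpretation of arithmetic in $\F_q((t))^{\Px}$}\label{sec:main}

We work in slightly greater generality. Let $k$ be an imperfect field of characteristic $p$, and let $\Gamma$ be a $p$-divisible subgroup of $\Q$ containing $1$. Let $(K,v)$ be a henselian valued field in which $k(s^\gamma\mid\gamma\in\Gamma)$, with its $s$-adic valuation, is dense. Thus $K$ may be $k^{\Px}$, its completion, or $k((s))(s^{1/p^\infty})$.

We write $\OO$ for the valuation ring, $\MM$ for its maximal ideal, and $\bar a\in k$ for the residue of $a\in\OO$. We fix $t\in k\setminus k^p$. The letter $\varepsilon$ ranges over the positive elements of $\Gamma$. Every element of $K$ is congruent modulo $\OO$ to a unique \emph{finite} sum $\sum_{\gamma>0}x_\gamma s^{-\gamma}$ with $x_\gamma\in k$, which we call its \emph{polar part}.

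\subsection{Two additive polynomials and the valuation ring}

Let $U:=\{\tau\in\OO\mid\bar\tau\notin k^p\}$. For $z\in K$, $y=(y_0,y_1)\in K^2$ and $\tau\in U$ we put
\[
\wp(z):=z^p-z,\qquad \wp_\tau(y):=y_0^p-y_0+\tau y_1^p,\qquad v(y):=\min\{v(y_0),v(y_1)\}.
\]
Additive polynomials of the second kind were used by Kuhlmann \cite{Kuhlmann01} to show that the naive axioms for $\F_p((t))$ are incomplete.

\begin{lemma}\label{lem:values}
If $v(z)<0$ then $v(\wp(z))=pv(z)$, and if $v(y)<0$ then $v(\wp_\tau(y))=pv(y)$. In particular, $v(\wp(z))>-\varepsilon$ if and only if $v(z)>-\varepsilon/p$, and likewise for $\wp_\tau$.
\end{lemma}
\begin{proof}
The first claim is clear. Since $\bar\tau\notin k^p$, there is no cancellation in $y_0^p+\tau y_1^p$, so this element has value $pv(y)$. If $v(y)<0$, this is less than $v(y_0)$.
\end{proof}

To define $\OO$ we first trap a definable set between $\MM$ and $\OO$, as in Anscombe and Koenigsmann \cite{AK}, where the valuation ring of $\F_q^{\Px}$ is defined. We then use Abhyankar's equation. That equations of this type yield definable valuations is an idea of Ketelsen, Ramello and Szewczyk \cite{KRS}.

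\begin{proposition}\label{prp:O}
$\OO$ is $\emptyset$-definable in $K$, by a formula which depends only on $p$.
\end{proposition}
\begin{proof}
Let $Y:=\{x\in K\mid tx^p\in\wp(K)\}$. Hensel's Lemma gives $\MM\subseteq\wp(K)$, so $\MM\subseteq Y$. Lemma \ref{lem:values} gives $Y\subseteq\OO$.

If the polar part of $z$ is non-zero, with least exponent $\gamma$ and greatest exponent $\gamma'$, then that of $\wp(z)$ has non-zero terms at both $s^{-\gamma}$ and $s^{-p\gamma'}$. Hence $v(\wp(z)-s^{-1})<0$ for all $z\in K$. On the other hand, $z=\sum_{i=1}^ns^{-1/p^i}$ gives $\wp(z)-s^{-1}=-s^{-1/p^n}$, so these values come arbitrarily close to $0$. It follows that
\[
\OO=\{x\in K\mid\forall z\ \exists u\in Y\ \ x=u(\wp(z)-s^{-1})\}.
\]

This formula has the parameters $t$ and $s^{-1}$. Call a pair of parameters \emph{good} if the formula defines a valuation ring $\OO'\neq K$ whose maximal ideal $\MM'$ is contained in $\wp(K)$. This is a first-order condition, and $(t,s^{-1})$ is good. Suppose that a good pair gives $\OO'\not\subseteq\OO$. As $\OO$ has rank one, the two valuations are independent. The approximation theorem then gives $K=\MM+\MM'\subseteq\wp(K)$, which is false. So $\OO$ is the union of the rings defined by good pairs.
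\end{proof}

From now on we use $v$, $\Gamma$ and the residue field $k$ freely in formulas.

\subsection{Germs of polar parts}

Let $\Pi:=K/\OO$ be the $\OO$-module of polar parts, and let $\Pi_\varepsilon$ be the image in $\Pi$ of $\{x\mid v(x)>-\varepsilon\}$. The completion $\hPi:=\varprojlim_\varepsilon\Pi/\Pi_\varepsilon$ consists of the formal sums
\[
\eta=\sum_{\gamma>0}\eta[\gamma]\,s^{-\gamma}\qquad(\eta[\gamma]\in k)
\]
which, for each $\varepsilon$, have only finitely many non-zero terms with $\gamma\geq\varepsilon$. The action of $\OO$ and the Frobenius map extend to $\hPi$ by continuity, and $(\eta^p)[p\gamma]=\eta[\gamma]^p$.

\begin{definition}
The space of \emph{germs} is $\GG:=\hPi/\Pi$.
\end{definition}

A non-zero $\mu\in\MM$ annihilates $\Pi_{v(\mu)}$, and hence also its closure in $\hPi$. Therefore $\MM\hPi\subseteq\Pi$. So $\OO$ acts on $\GG$ through the residue map, and $\GG$ is a $k$-vector space with a Frobenius map.

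Germs are not elements of $K$. We reach them through the following two formulas:
\begin{align*}
\alpha(\tau,h)&:\quad\forall\varepsilon\ \exists y\ \ v(\wp_\tau(y)-h)>-\varepsilon,\\
\beta(a,\tau,h)&:\quad\exists h'\ \forall\varepsilon\ \exists y,z\ \ \big(v(\wp_\tau(y)-h)>-\varepsilon\ \wedge\ v(\wp(z)-ay_1^p-h')>-\varepsilon\big).
\end{align*}

\begin{lemma}\label{lem:germs}
Let $\tau\in U$ and $h\in K$.
\begin{enumerate}
\item $\alpha(\tau,h)$ holds if and only if $\wp_\tau(\eta)$ is the polar part of $h$ for some $\eta=(\eta_0,\eta_1)\in\hPi^2$. This $\eta$ is unique.
\item Suppose that $\alpha(\tau,h)$ holds, and let $\xi(\tau,h)\in\GG$ be the germ of $\eta_1^p$. For $a\in\OO$, the formula $\beta(a,\tau,h)$ holds if and only if $\bar a\,\xi(\tau,h)\in\wp(\GG)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item By Lemma \ref{lem:values}, any two solutions of $v(\wp_\tau(y)-h)>-\varepsilon$ agree modulo $\Pi_{\varepsilon/p}$. So, as $\varepsilon$ tends to $0$, the witnesses for $\alpha$ converge to some $\eta$ as required, and the limit does not depend on the witnesses. Conversely, the finite truncations of any such $\eta$ are witnesses. This also proves uniqueness.

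\item Suppose that $\beta$ holds, with witnesses $h'$, $y$ and $z$. As $\varepsilon$ tends to $0$, the $y$ converge to $\eta$, and so the $\wp(z)$ converge to $a\eta_1^p+h'$. By Lemma \ref{lem:values} the $z$ converge too, to some $\zeta\in\hPi$. Then $\wp(\zeta)=a\eta_1^p+h'$, and passing to germs gives $\bar a\,\xi(\tau,h)\in\wp(\GG)$.

Conversely, suppose that $\wp(\zeta)-a\eta_1^p\in\Pi$ for some $\zeta\in\hPi$. Choose $h'\in K$ with this polar part, and take truncations of $\eta$ and $\zeta$ for $y$ and $z$.\qedhere
\end{enumerate}
\end{proof}

\subsection{A definable family of subgroups of $k$}

The sets
\[
B(\tau,h):=\{\bar a\mid a\in\OO,\ K\models\beta(a,\tau,h)\}
\]
form an $\emptyset$-definable family of subsets of $k$. We now compute some of them.

For a sequence $d=(d_n)_{n\geq0}$ in $k$ and a positive $\gamma\in\Gamma$, let
\[
[d]_\gamma:=\sum_{n\geq0}d_ns^{-\gamma/p^n}\in\hPi .
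\]
We say that $d$ is \emph{integrable} if there is a sequence $(z_n)_{n\geq0}$ in $k$ with $z_{n+1}^p-z_n=d_n$ for all $n$. It suffices to solve these equations for all large $n$, since $z_n$ is a polynomial in $z_{n+1}$ and $d_n$.

\begin{lemma}\label{lem:orbits}
Let $\gamma_1,\dots,\gamma_m\in\Gamma$ be positive, with $\gamma_i/\gamma_j\notin p^\Z$ for $i\neq j$. The germ of $\sum_j[d^{(j)}]_{\gamma_j}$ lies in $\wp(\GG)$ if and only if every $d^{(j)}$ is integrable.
\end{lemma}
\begin{proof}
For $\zeta\in\hPi$ we have $\wp(\zeta)[\gamma/p^n]=\zeta[\gamma/p^{n+1}]^p-\zeta[\gamma/p^n]$. Comparing coefficients at $\gamma_j/p^n$ for large $n$ gives one direction. For the other, if $z_{n+1}^p-z_n=d_n$ for all $n$, then $\wp([z]_\gamma)=z_0^ps^{-p\gamma}+[d]_\gamma$.
\end{proof}

Let $k^{p^\infty}:=\bigcap_nk^{p^n}$ be the largest perfect subfield of $k$, and put
\[
H:=\wp(k)+k^{p^\infty}.
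\]

\begin{lemma}\label{lem:constant}
The constant sequence with value $d\in k$ is integrable if and only if $d\in H$.
\end{lemma}
\begin{proof}
Suppose that $z_{n+1}^p-z_n=d$ for all $n$, and let $u_n:=d-\wp(z_n)$. Then $u_n=z_{n+1}^p-z_n^p$ and $u_{n+1}=z_{n+1}-z_n$. So $u_n=u_{n+1}^p$ for all $n$, whence $u_0\in k^{p^\infty}$ and $d\in H$.

Conversely, let $d=\wp(z_0)+u$ with $u\in k^{p^\infty}$, and put $z_{n+1}:=z_n+u^{1/p^{n+1}}$. By induction $d=\wp(z_n)+u^{1/p^n}$, and this equals $z_{n+1}^p-z_n$.
\end{proof}

Recall that $k$ is \emph{large} if every smooth irreducible curve over $k$ with a $k$-point has infinitely many. Fields with a non-trivial henselian valuation are large, and so are pseudo-algebraically closed (PAC) fields; see \cite{Pop}. The next proposition is the heart of the paper. It says that a single pair of parameters can impose any finite number of conditions.

\begin{proposition}\label{prp:lists}
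Suppose that $k$ is large, and let $e_1,\dots,e_m\in k^p$. There are $\tau\in U$ and $h\in K$ such that $\alpha(\tau,h)$ holds and
\[
B(\tau,h)=\{a\in k\mid ae_1,\dots,ae_m\in H\}.
\]
\end{proposition}
\begin{proof}
The equations $\wp(b_j)+tx^pe_j=0$, for $1\leq j\leq m$, define a smooth curve in the variables $(x,b_1,\dots,b_m)$. It passes through the origin and has only finitely many points with $x=0$. Since $k$ is large, it has a $k$-point with $x\neq0$. Put $\tau:=tx^p$. Then $\tau\in U$ and $b_j^p+\tau e_j=b_j$ for each $j$.

Choose $\gamma_1,\dots,\gamma_m$ as in Lemma \ref{lem:orbits}. For instance, take distinct positive integers prime to $p$, all divided by one power of $p$. Write $1$ for the constant sequence, so that $[1]_\gamma^p=s^{-p\gamma}+[1]_\gamma$, and let
\[
\eta_0:=\sum_jb_j[1]_{\gamma_j},\qquad\eta_1:=\sum_je_j^{1/p}[1]_{\gamma_j}.
\]
Then
\[
\wp_\tau(\eta)=\sum_j(b_j^p+\tau e_j)\big(s^{-p\gamma_j}+[1]_{\gamma_j}\big)-\eta_0=\sum_jb_js^{-p\gamma_j}.
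\]
This is a finite sum, and we call it $h$. By Lemma \ref{lem:germs}, $\alpha(\tau,h)$ holds and $\xi(\tau,h)$ is the germ of $\sum_je_j[1]_{\gamma_j}$. The description of $B(\tau,h)$ now follows from Lemmas \ref{lem:germs}, \ref{lem:orbits} and \ref{lem:constant}.
\end{proof}

\subsection{Finite subspaces of $k$}

We pass from these intersections to finite sets by a duality. It requires the following condition on $k$:
\begin{equation}\label{eq:star}\tag{$*$}
e\,k^{p^m}\not\subseteq H\quad\text{for all }e\in k^\times\text{ and all }m\geq0.
\end{equation}
Call a finite $\F_p$-subspace $V\subseteq k$ \emph{deep} if $V\subseteq k^{p^m}$, where $m=\dim V$. The next proof uses an explicit form of the parametrisation of $\bigcap_je_j^{-1}\wp(k)$ by the additive group, which goes back to Kaplan, Scanlon and Wagner \cite{KSW}.

\begin{lemma}\label{lem:duality}
Suppose that $k$ satisfies \eqref{eq:star}, and let $V$ be deep. Then
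\[
V=\{c\in k\mid ac\in H\text{ for every }a\in k\text{ with }aV\subseteq H\}.
\]
\end{lemma}
\begin{proof}
The inclusion from left to right is trivial. Let $m=\dim V$. The polynomial $f(X):=\prod_{u\in V}(X-u)$ is additive, say $f(X)=\sum_{i=0}^mf_iX^{p^i}$, and its coefficients lie in $k^{p^m}$. For $x\in k$ let
\[
a(x):=\sum_{i=0}^mf_i^{1/p^i}x^{p^{m-i}}\in k .
\]
Each element of $k$ is congruent to its $p$-th power modulo $\wp(k)$. Raising the $i$-th term of $a(x)c$ to the power $p^i$, we obtain
\[
a(x)c\equiv f(c)\,x^{p^m}\pmod{\wp(k)}\qquad\text{for all }c\in k.
\]
Thus $a(x)V\subseteq H$ for every $x$. If $c\notin V$ then $f(c)\neq0$, and \eqref{eq:star} provides an $x$ with $a(x)c\notin H$.
\end{proof}

\begin{proposition}\label{prp:deep}
Suppose that $k$ is large and satisfies \eqref{eq:star}. There is an $\emptyset$-definable family of subsets of $k$, in the structure $K$, which contains every deep subspace.
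\end{proposition}
\begin{proof}
Take the sets $\{c\in k\mid cB(\tau_1,h_1)\subseteq B(\tau_2,h_2)\}$. Let $V$ be deep. Proposition \ref{prp:lists}, applied to a basis of $V$, gives parameters with $B(\tau_1,h_1)=\{a\mid aV\subseteq H\}$. Applied to the single element $1$, it gives parameters with $B(\tau_2,h_2)=H$. Now use Lemma \ref{lem:duality}.
\end{proof}

\subsection{The interpretation of arithmetic}

We now specialise to a field $k$ with a valuation $w$ whose value group is $\Z$. We take $t$ to be a uniformiser of $w$.

\begin{lemma}\label{lem:discrete}
Such a field $k$ satisfies \eqref{eq:star}.
\end{lemma}
\begin{proof}
Let $l$ be the completion of $k$, with valuation ring $R$, and let $H':=\wp(l)+R$. Non-zero elements of $k^{p^\infty}$ have value $0$, so $H\subseteq H'$. The subgroup $H'$ is open, and therefore closed. By density it suffices to show that $el^{p^m}\not\subseteq H'$ for all $e\in l^\times$ and $m\geq0$.

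Call $c\in l$ \emph{reduced} if $w(c)<0$ and $w(c-y^p)\leq w(c)$ for all $y\in l$. If $c\in y^p-y+R$ and $w(c)<0$, then $w(c-y^p)=w(y)>w(c)$. So reduced elements do not lie in $H'$. Moreover, a reduced element stays reduced when we add an element of greater value.

Suppose that $el^{p^m}\subseteq H'$, with $e\neq0$ and $m$ as small as possible. Then $m\geq1$, because $t^{-1}$ is reduced. Also $e\notin l^p$, since otherwise $e^{1/p}l^{p^{m-1}}\subseteq H'$. As $l^p$ is closed and $w$ is discrete, we may write $e=f^p+g$ with $g\neq0$ and $w(g)$ maximal. For $x\in l$ we have
\[
ex^{p^m}\equiv gx^{p^m}+fx^{p^{m-1}}\pmod{\wp(l)}.
\]
If $w(x)$ is sufficiently negative, the first summand is reduced and the second has greater value. So $ex^{p^m}\notin H'$, a contradiction.
\end{proof}

We need one standard definability result inside $k$.

\begin{fact}[Lemma 3.6, \cite{Koenigsmann}]\label{fact:w}
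A henselian valuation of rank one whose value group is not divisible is $\emptyset$-definable.
\end{fact}

We can now prove the main theorem, for any $K$ as above.

\begin{mainagain}
If $k$ carries a henselian valuation $w$ with value group $\Z$, then $(\N,+,\cdot)$ is interpretable in $K$ without parameters.
\end{mainagain}
\begin{proof}
By Proposition \ref{prp:O} and Fact \ref{fact:w}, the valued field $(k,w)$ is interpretable in $K$ without parameters. Hence so is $(\N,+,<)$, as the non-negative part of the value group of $w$. It remains to define multiplication.

Say that $c\in k$ has \emph{conductor} $n>0$ if $-n$ is the greatest of the values $w(c-\wp(y))$, for $y\in k$. The conductor depends only on $c$ modulo $\wp(k)$. An element of value $-n$ with $p\nmid n$ has conductor $n$, since the negative values taken on $\wp(k)$ are divisible by $p$. For $V\subseteq k$ put
\[
X(V):=\{i\in\N\mid\text{some element of }V\text{ has conductor }pi+1\}.
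\]

Let $S\subseteq\N$ be finite, of size $m$, and let $V_S$ be the $\F_p$-span of the elements $t^{-(pi+1)p^m}$ for $i\in S$. Then $V_S$ is deep. Each generator is congruent to $t^{-(pi+1)}$ modulo $\wp(k)$, and therefore $X(V_S)=S$. The field $k$ is large and satisfies \eqref{eq:star}, by Lemma \ref{lem:discrete}. So Proposition \ref{prp:deep} yields an $\emptyset$-definable family $\mathcal X$ of subsets of $\N$ which contains every finite set.

For $m\geq1$ and $n\geq0$, we claim that $m$ divides $n$ if and only if every $X\in\mathcal X$ satisfies
\[
\Big(0\in X\ \wedge\ \forall i\in X\ (i<n\rightarrow i+m\in X)\Big)\ \rightarrow\ n\in X .
\]
If $m\mid n$, this holds for every subset of $\N$. If $m\nmid n$, it fails for the finite set $\{0,m,\dots,\lceil n/m\rceil m\}$. Thus divisibility is $\emptyset$-definable.

Multiplication is defined from addition and divisibility in the usual way (see \cite{Robinson}): $n^2+n$ is the least common multiple of $n$ and $n+1$, and $2mn=(m+n)^2-m^2-n^2$.
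\end{proof}

\begin{remark}
In the formula $\beta$ the element $h'$ is chosen before $\varepsilon$. The formula has content because elements of $K$ have finite polar parts, so that $h'$ cannot absorb a germ. In the Hahn series field $k((\Q))$ every element of $\hPi$ is the polar part of a series, and the argument collapses.
\end{remark}

\section{Extensions of the result}\label{sec:ext}

\subsection{Consequences for elementary equivalence}

We return to an arbitrary imperfect field $k$. By Proposition \ref{prp:O}, the following is a sentence of the language of rings which depends only on $p$:
\[
\theta:\quad\forall\tau\in U\ \forall h\ \big(\alpha(\tau,h)\rightarrow\forall a\in\OO\ \beta(a,\tau,h)\big).
\]

\begin{theorem}\label{thm:theta}
If $k$ is $\aleph_1$-saturated, then $K\models\theta$. If $k$ is large and $H\neq k$, then $K\models\neg\theta$.
\end{theorem}
\begin{proof}
For the second claim, Proposition \ref{prp:lists} gives a pair satisfying $\alpha$ with $B(\tau,h)=H$.

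For the first, suppose that $\alpha(\tau,h)$ holds, and let $\eta$ be as in Lemma \ref{lem:germs}. The germ of $\eta_0^p+\bar\tau\eta_1^p-\eta_0$ is zero. So there is an $\varepsilon$ such that
\[
\eta_0[\gamma]^p+\bar\tau\,\eta_1[\gamma]^p=\eta_0[p\gamma]\qquad\text{for all }\gamma<\varepsilon .
\]
Recall that $\bar\tau\notin k^p$. If $\gamma<\varepsilon$ lies in the support of $\eta_0$ or $\eta_1$, it follows that $p\gamma$ lies in the support of $\eta_0$. Repeating this, we reach one of the finitely many exponents $\geq\varepsilon$ in the support of $\eta_0$. Hence the support of $\eta_1$ meets only finitely many cosets of $p^\Z$, and $\bar a\,\xi(\tau,h)$ is a germ of the form considered in Lemma \ref{lem:orbits}.

Any finite set of equations $z_{n+1}^p-z_n=d_n$ can be solved in $k$, by starting from the greatest index. By saturation, every sequence in $k$ is integrable. So $\beta(a,\tau,h)$ holds for all $a\in\OO$.
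\end{proof}

The field $\F_q((t))$ is large, and it has $H\neq k$ by Lemma \ref{lem:discrete}. This proves part 1 of Theorem \ref{thm:transfer}.

\subsection{Puiseux series over PAC fields}

Without a discrete valuation on $k$, we use finite structures in place of arithmetic. We rely on a theorem of Trakhtenbrot and Lavrov.

\begin{fact}[See \cite{ELTT}]\label{fact:graphs}
In the language of one binary relation, no recursive set of sentences contains every valid sentence and omits every sentence that fails in some finite structure.
\end{fact}

Consequently, a structure is undecidable if fixed formulas interpret every finite binary relation in it, as their parameters vary. Indeed, consider the sentences which hold for all parameters that give an interpretation. They form a set of the kind described in the fact.

\begin{theorem}\label{thm:general}
If $k$ is large and satisfies \eqref{eq:star}, then $K$ is undecidable.
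\end{theorem}
\begin{proof}
Let $E$ be a binary relation on $\{1,\dots,n\}$. Put $x_i:=t^{p^{n^2}(p+2)^i}$. The $n^2$ products $x_i^px_j$ are distinct powers of $t$, as one sees by writing the numbers $p(p+2)^i+(p+2)^j$ in base $p+2$. Since $t$ is transcendental over $\F_p$, they are linearly independent over $\F_p$. The $\F_p$-spans
\[
V_1:=\langle x_i\mid i\leq n\rangle,\qquad V_2:=\langle x_i^{p+1}\mid i\leq n\rangle,\qquad V_3:=\langle x_i^px_j\mid(i,j)\in E\rangle
\]
are deep, so they belong to the family of Proposition \ref{prp:deep}.

If $x=\sum_ic_ix_i$ with $c_i\in\F_p$, then $x^{p+1}=\sum_{i,j}c_ic_jx_i^px_j$. Therefore
\[
\{x\in V_1\setminus\{0\}\mid x^{p+1}\in V_2\}=\bigcup_i\F_p^\times x_i .
\]
The classes of this set under the equivalence relation $x^{p-1}=y^{p-1}$ correspond to $1,\dots,n$. The formula $x^py\in V_3$ defines $E$ on them. Now apply Fact \ref{fact:graphs}.
\end{proof}

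\begin{corollary}\label{cor:PAC}
If $k$ is a PAC field with $H\neq k$, then $K$ is undecidable. There is a decidable field of this kind which is algebraic over $\F_p(t)$.
\end{corollary}
\begin{proof}
Let $d\in k\setminus H$, $e\in k^\times$ and $m\geq0$. Over the algebraic closure, $eX^{p^m}-d$ is congruent modulo the image of $\wp$ to a polynomial of degree one. So the curve $\wp(Y)=eX^{p^m}-d$ is absolutely irreducible, and it has a $k$-point $(x,y)$. Then $ex^{p^m}\notin H$. Thus $k$ satisfies \eqref{eq:star}, and Theorem \ref{thm:general} applies.

For almost every $\sigma$ in the absolute Galois group of $\overline{\F}_p(t)$, the fixed field $k$ of $\sigma$ in the separable closure is PAC and has absolute Galois group $\widehat\Z$ (\cite{FJ}, Theorems 18.5.6 and 18.6.1). Such a field $k$ has degree of imperfection $1$, and $k^{p^\infty}=\overline{\F}_p$. Hence $H=\wp(k)$, which has index $p$ in $k$.

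The PAC fields which contain $\overline{\F}_p$, and have degree of imperfection $1$ and absolute Galois group $\widehat\Z$, form a recursively axiomatised class. Any two of them are elementarily equivalent (\cite{FJ}, Theorem 20.3.3). So $k$ is decidable.
\end{proof}

\subsection{Puiseux series over separably closed fields}

If $k$ is separably closed then $H=k$, and constant sequences carry no information. We use a generic sequence instead. A domain of characteristic $p$ is \emph{perfect} if its Frobenius map is bijective.

\begin{theorem}\label{thm:SCF}
Let $A$ be a perfect domain of characteristic $p$. There is a separably closed field $k\supseteq A$, of degree of imperfection $1$, such that $A$ is definable in $K$ as a subset of the residue field. Moreover $K\models\neg\theta$.
\end{theorem}
\begin{proof}
Let $u_0,u_1,\dots$ be algebraically independent over $A$. Let $Q_n$ be the algebraic closure of the fraction field of $A[u_0,\dots,u_{n-1}]$, and let $Q:=\bigcup_nQ_n$. Choose an $\F_p$-basis $(g_j)_{j\in J}$ of $A$ with $g_0=1$. Let $t$ and $(x_{j,0})_{j\in J}$ be algebraically independent over $Q$, and define $x_{j,n}$ by
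\begin{equation}\label{eq:x}
x_{j,n+1}^p-x_{j,n}=tg_ju_n .
\end{equation}
For each $n$, the elements $t$ and $(x_{j,n})_{j\in J}$ are algebraically independent over $Q$. Let $k_n$ be the separable closure of $Q_n(t,x_{j,n}\mid j\in J)$. These fields increase with $n$, and we put $k:=\bigcup_nk_n$. Then $k$ is separably closed, $t\notin k^p$, and $k=k^p(t)$. Note that $u_n,u_{n+1},\dots$ are algebraically independent over $k_n$.

Let
\[
\eta_0:=-\sum_{n\geq1}x_{0,n}s^{-1/p^n},\qquad\eta_1:=\sum_{n\geq1}u_{n-1}^{1/p}s^{-1/p^n},\qquad h:=-x_{0,0}s^{-1}.
\]
By \eqref{eq:x} we have $\wp_t(\eta)=h$, and $\eta_1^p=[u]_1$. Lemmas \ref{lem:germs} and \ref{lem:orbits} show that
\[
B:=B(t,h)=\{a\in k\mid(au_n)_{n\geq0}\text{ is integrable}\}.
\]
The derivation $D=d/dt$ of $k$ is definable from $t$, since it sends $\sum_{i<p}a_i^pt^i$ to $\sum_{i<p}ia_i^pt^{i-1}$. We shall show that $D(B)=A$. This defines $A$. It also gives $tu_0\notin B$, so that $\theta$ fails.

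Integrable sequences form a group, so \eqref{eq:x} gives $tA\subseteq B$, and hence $A\subseteq D(B)$. For the converse, let $a\in B$, say $z_{n+1}^p-z_n=au_n$ for all $n$. Choose $M\geq1$ with $a,z_0\in k_{M-1}$. Then
\[
b:=z_M^{p^M}=z_0+\sum_{n<M}(au_n)^{p^n}\in k_M .
\]

Since $t$ is a $p$-basis of $k$, there is a Taylor homomorphism $\lambda\colon k\to k[[T]]$ with $\lambda(y)\equiv y\pmod T$ for all $y$, and $\lambda(t)=t+T$. It fixes $Q$ pointwise, and the coefficient of $T$ in $\lambda(y)$ is $Dy$. If $y_{n+1}^p-y_n=d_n$ for all $n$, then
\[
y_M=y_{M+r}^{p^r}-\sum_{n=M}^{M+r-1}d_n^{p^{n-M}},
\]
and $\lambda$ fixes the first term modulo $T^{p^r}$. Letting $r$ grow, and applying this to the sequences $(x_{j,n})_n$ and $(z_n)_n$, we obtain
\begin{align}
\Delta_j:=\lambda(x_{j,M})-x_{j,M}&=-\sum_{n\geq M}(g_ju_nT)^{p^{n-M}},\notag\\
\lambda(b)-b&=-\sum_{n\geq M}\big(u_n(\lambda(a)-a)\big)^{p^n}.\label{eq:taylor}
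\end{align}

Each $y\in k_M$ is a separable algebraic function, over $Q_M$, of $t$ and finitely many of the $x_{j,M}$. Let $\Phi_y(T,X)\in k_M[[T,(X_j)_j]]$ be its Taylor series in these variables, and write $\partial_t$ and $\partial_j$ for the partial derivatives. By the uniqueness in Hensel's Lemma, $\lambda(y)=\Phi_y(T,\Delta)$. So \eqref{eq:taylor} is an identity in $k_M[u_M,u_{M+1},\dots][[T]]$, and we may substitute values for these $u_n$.

Fix $r\geq0$. Substitute an indeterminate $W$ for $u_{M+r}$, and $0$ for every other $u_n$ with $n\geq M$. Then $\Delta_j$ becomes $-(g_jWT)^{p^r}$. Comparing the coefficients of $(WT)^{p^{M+r}}$ in \eqref{eq:taylor} gives
\begin{equation}\label{eq:moore}
\sum_{|\nu|=p^M}\varphi_\nu\,(g^\nu)^{p^r}=\big((\partial_ta)^{p^M}\big)^{p^r}.
\end{equation}
Here $\nu$ runs over a finite set of multi-indices, $g^\nu:=\prod_jg_j^{\nu_j}\in A$, and $\varphi_\nu$ is the coefficient of $X^\nu$ in $\Phi_b$. The $\varphi_\nu$ do not depend on $r$.

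If $c_0,\dots,c_m$ are linearly independent over $\F_p$, then the Moore matrix $(c_i^{p^r})_{0\leq i,r\leq m}$ is invertible. Rewrite the left side of \eqref{eq:moore} in terms of a basis of the $\F_p$-span of the $g^\nu$. Since \eqref{eq:moore} holds for every $r$, we conclude that $(\partial_ta)^{p^M}$ lies in this span. As $A$ is perfect, $\partial_ta\in A$.

Finally, $\partial_j$ kills $Q_{M-1}$, $t$, and each $x_{i,M-1}=x_{i,M}^p-tg_iu_{M-1}$. So it kills $k_{M-1}$, which contains $a$. Therefore
\[
Da=\partial_ta-u_M\sum_jg_j\partial_ja=\partial_ta\in A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:SCF}
There is a separably closed field $k$, of degree of imperfection $1$, such that $K$ is undecidable.
\end{corollary}
\begin{proof}
Take $A:=\overline{\F}_p[X^{1/p^\infty}]$. In $A$ the field $\overline{\F}_p$ is definable, since it consists of zero and the units. For $f\in\overline{\F}_p[X]$, the zeros of $f$ are the elements $c\in\overline{\F}_p$ such that $f$ and $X-c$ do not generate the unit ideal of $A$. So the finite subsets of $\overline{\F}_p$ are uniformly definable.

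Given a finite $S\subseteq\overline{\F}_p$, choose $\mu\in\overline{\F}_p$ such that $(x,y)\mapsto x+\mu y$ is injective on $S^2$. Every binary relation on $S$ is then coded by a finite subset of $\overline{\F}_p$. Now apply Theorem \ref{thm:SCF} and Fact \ref{fact:graphs}.
\end{proof}

Separably closed fields are decidable, by a theorem of Ershov \cite{Ershov67}. Corollaries \ref{cor:PAC} and \ref{cor:SCF} therefore prove part 2 of Theorem \ref{thm:transfer}. By Theorems \ref{thm:theta} and \ref{thm:SCF}, elementary equivalence is not preserved even among separably closed coefficient fields.

\subsection{The towers $F(\mu_{p^\infty})$ and $F(p^{1/p^\infty})$}

Our formulas only involve small poles, and these look the same in mixed characteristic.

\begin{theorem}\label{thm:mixed}
Let $F$ be a Cohen field over an imperfect field $k$, and let $L$ be $F(p^{1/p^\infty})$ or $F(\mu_{p^\infty})$. Theorems \ref{thm:main}, \ref{thm:theta}, \ref{thm:general} and \ref{thm:SCF}, and Corollaries \ref{cor:PAC} and \ref{cor:SCF}, hold with $L$ in place of $K$, for a suitably modified sentence $\theta$.
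\end{theorem}
\begin{proof}
Normalise the valuation of $L$ by $v(p)=1$. Its value group $\Gamma$ is $\Z[1/p]$ in the first case and $\frac1{p-1}\Z[1/p]$ in the second. Let $\OO_L$ be its valuation ring.

Fix a prime $\ell\nmid p(p-1)$. Then $1\notin\ell\Gamma$, so Hensel's Lemma gives
\[
Y:=\{x\in L\mid1+px^\ell\text{ is an }\ell\text{-th power}\}=\{x\in L\mid v(x)>-1/\ell\}.
\]
Since $\Gamma$ is dense in $\mathbb{R}$, we have $\OO_L=\{x\mid xY\subseteq Y\}$. This well-known definition (compare \cite{Koenigsmann}) replaces Proposition \ref{prp:O}.

Every finite layer of $L/F$ is given by an Eisenstein polynomial. So $\OO_L$ is generated over the valuation ring of $F$ by the elements $p^{1/p^n}$, or by a compatible system of primitive roots of unity $\zeta_{p^n}$. Hence
\[
\OO_L/p\OO_L\cong k[s^\gamma\mid\gamma\in\Gamma,\ \gamma\geq0]/(s).
\]
In the first case $p^{1/p^n}$ corresponds to $s^{1/p^n}$. In the second, $\zeta_{p^{n+1}}-1$ corresponds to $s^{1/((p-1)p^n)}$. Let $K$ be the henselisation of $k(s^\gamma\mid\gamma\in\Gamma)$, with valuation ring $\OO$. The right side above is then $\OO/s\OO$.

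Choose $\sigma\in\OO_L$ lifting $s^{1/p}$. Multiplication by $\sigma^p$ on one side, and by $s$ on the other, turns our ring isomorphism into an identification
\[
p^{-1}\OO_L/\OO_L\cong s^{-1}\OO/\OO .
\]
It respects values and the module structures. It also respects the $p$-th power map on elements $y$ with $v(y)\geq-1/p$. Indeed, if $y=y'/\sigma$ with $y'\in\OO_L$, then the class of $y^p=y'^p/\sigma^p$ is determined by the $p$-th power of $y'$ in $\OO_L/p\OO_L$.

In $\alpha$, $\beta$ and $\theta$, restrict $h$ and $h'$ to have value $\geq-1$, and restrict $y$ and $z$ to have value $\geq-1/p$. In $L$ these restrictions need no parameters. By the identification, the restricted formulas have the same meaning in $L$ as in $K$.

In $K$, the restrictions do not change $\alpha$ or $\beta$ when $v(h)\geq-1$. For then the pair $\eta$ has value $\geq-1/p$, by Lemma \ref{lem:values}. In the proof of Lemma \ref{lem:germs} we may delete finitely many terms of $\zeta$ so that it too has value $\geq-1/p$, and then $v(h')\geq-1$.

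All the parameters that we used can be taken with $v(h)\geq-1$. In Proposition \ref{prp:lists} we choose $\gamma_j\leq1/p$, and in Theorem \ref{thm:SCF} we have $v(h)=-1$. Thus $L$ defines the same sets $B(\tau,h)$ for these parameters, and the proofs go through unchanged.
\end{proof}

In particular, the cyclotomic and Kummer towers over the two-dimensional local field $\Q_p\{\{t\}\}$, which is a Cohen field over $\F_p((t))$, interpret arithmetic.

For part 3 of Theorem \ref{thm:transfer}, let $F$ be a Cohen field over the decidable field of Corollary \ref{cor:PAC}. Then $F$ is decidable, by Fact \ref{fact:Cohen}. Each field $F(\zeta_{p^n})$ or $F(p^{1/p^n})$ is obtained by adjoining a root of an irreducible polynomial with integer coefficients. So it is interpretable in $F$ without parameters, and is decidable. The unions of these two towers are undecidable, by Theorem \ref{thm:mixed}.

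\end{document}
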